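\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}
\title{Lefschetz operations and the cd-index of Gorenstein* posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karu constructed a Lefschetz operation for the cd-index of a complete fan, over the complex numbers, and conjectured that multiplication by general conewise linear functions is such an operation. We study this question for Gorenstein* posets over an arbitrary infinite field.

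We prove that general linear forms define a Lefschetz operation whenever the cells of codimension at least two are shellable. This covers complete fans and all polyhedral homology spheres, in every characteristic. In characteristic zero the same holds for regular CW complexes that are rational homology spheres. With no assumption on the cells, the statement is true for all Gorenstein* posets of rank $n$ if and only if $n\leq 6$ or the characteristic is $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite poset with least element $\hat0$, all of whose maximal chains have length $n$. We call $n$ the rank of $P$ and the elements of $P$ its cells. The basic example is the poset of cones of a complete $n$-dimensional fan. Write $|\sigma|$ for the rank of a cell, let $\hat P$ be obtained by adding a greatest element $\hat1$ of rank $n+1$, and put $\partial\sigma=\{\tau:\tau<\sigma\}$. Thus $P=\partial\hat1$.

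Fix a field $k$. The poset $P$ is {\em Cohen--Macaulay} if the order complex of $P\setminus\{\hat0\}$ is Cohen--Macaulay over $k$. It is {\em Gorenstein*} if in this complex the link of every face, the empty face included, has the $k$-homology of a sphere of its dimension. In that case all $\partial\sigma$ with $\sigma\neq\hat0$ are Gorenstein* as well.

Let $R(P)$ be the polynomial ring over $k$ in variables $y_\sigma$, $\sigma\in P\setminus\{\hat0\}$, modulo the products $y_\sigma y_\tau$ for incomparable $\sigma,\tau$. It is graded by $\NN^n$, where the degree of $y_\sigma$ is the unit vector $e_{|\sigma|}$. Put
\[ x_i=\sum_{|\sigma|=i}y_\sigma,\qquad A_{l,m}=k[x_l,\ldots,x_m],\qquad H(P)=R(P)/(x_1,\ldots,x_n).\]
If $P$ is Cohen--Macaulay, then $R(P)$ is a finitely generated free $A_{1,n}$-module, and $H(P)$ is the sum of its components $H^S(P)$ of degree $e_S=\sum_{i\in S}e_i$, for $S\subset\{1,\ldots,n\}$; see \cite[III.4]{S2}. For a fan and $k=\CC$, the ring $R(P)$ consists of the conewise polynomial functions on a barycentric subdivision.

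Give the non-commuting letters $c$ and $d$ degrees $1$ and $2$. A word of degree $n$ is read as a polynomial in $t_1,\ldots,t_n$: a letter $c$ in position $i$ contributes the factor $1+t_i$, and a letter $d$ in positions $i,i+1$ contributes $t_i+t_{i+1}$. If $P$ is Gorenstein*, the Hilbert polynomial of $H(P)$ is a unique linear combination $\Psi_P$ of such words \cite{BK}. This is the $cd$-index. Its coefficients are non-negative \cite{S1,K1}. In \cite{K2} Karu introduced Lefschetz operations in order to explain this non-negativity by linear maps. We are interested in operations given by multiplication with linear forms
\[ L_i=\sum_{|\sigma|=i}a_\sigma y_\sigma,\qquad a_\sigma\in k,\quad i=1,\ldots,n.\]

\subsection{Lefschetz Operations}

Let $M$ be a finitely generated free $A_{l,n}$-module, graded by the coordinates $l,\ldots,n$, such that the degrees of its generators have entries $0$ and $1$. Let $L_l,\ldots,L_n$ be commuting endomorphisms of $M$ of degrees $e_l,\ldots,e_n$. Split $M/x_lM=M^0\oplus M^1$ according to the degree in coordinate $l$, and put
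\[ Q=M^1/L_lM^0,\qquad C=\operatorname{im}\big(L_l:M^0/x_{l+1}M^0\to M^1/x_{l+1}M^1\big).\]
Suppose that $L_l:M^0\to M^1$ is injective and $x_{l+1}Q=0$. Then $Q$ has depth at least $n-l-1$, so it is free over $A_{l+2,n}$. So is $C$, which is the kernel of $M^1/x_{l+1}M^1\to Q$. This is the main construction of \cite{K2}.

\begin{definition}\label{def-LO}
We say that $L_l,\ldots,L_n$ {\em define a Lefschetz operation} on $M$ if one of the following holds.
\begin{itemize}
\item $l>n$.
\item $l=n$ and $L_n:M^0\to M^1$ is bijective.
\item $l<n$, the map $L_l:M^0\to M^1$ is injective, $x_{l+1}Q=0$, and the later $L_i$ define Lefschetz operations on the $A_{l+2,n}$-module $Q$ and on the $A_{l+1,n}$-module $C\otimes_k k[x_{l+1}]$.
\end{itemize}
\end{definition}

The definition in \cite{K2} also carries along a Poincar\'e pairing, for which the maps must be self-adjoint. For multiplication maps on $R(P)$ this is automatic: the pairing factors through the product, and the pairings induced on $C$ and $Q$ are built from maps that commute with the later $L_i$.

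Karu proved that for a complete fan and $k=\CC$ suitable endomorphisms can be chosen at each step \cite[Theorem 1.2]{K2}. He conjectured that general linear forms will do \cite[Conjecture 1.3]{K2}, and pointed out that his proof does not cover Gorenstein* posets. Here ``general'' means that $(a_\sigma)$ lies in a non-empty Zariski open set.

Call $\partial\sigma$ {\em weakly shellable} if its maximal cells can be ordered so that, for every $j$, the first $j$ of them generate a Cohen--Macaulay order ideal. Boundaries of convex polytopes are shellable \cite{BM}, hence weakly shellable over every field. Our main result is:

\begin{theorem}\label{thm-main}
Let $k$ be an infinite field and let $P$ be Gorenstein* over $k$, of rank $n$. Assume that every cell $\sigma$ with $5\leq|\sigma|\leq n-2$ satisfies at least one of the conditions
\begin{itemize}
\item[(a)] $\partial\sigma$ is weakly shellable;
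\item[(b)] $\chr k\in\{0,2\}$ and $\partial\sigma$ is Gorenstein* over $\FF_2$.
\end{itemize}
Then general linear forms $L_1,\ldots,L_n$ define a Lefschetz operation on $R(P)$.
\end{theorem}

The assumption cannot be removed, and $n-2$ cannot be replaced by $n-3$.

\begin{theorem}\label{thm-example}
Let $\chr k\neq2$ and $n\geq7$. There is a poset $P$ of rank $n$, Gorenstein* over $k$, with $\partial\sigma$ weakly shellable for $1\leq|\sigma|\leq n-3$, such that no linear forms $L_1,\ldots,L_n$ define a Lefschetz operation on $R(P)$.
\end{theorem}

The assumption of Theorem~\ref{thm-main} is empty for $n\leq6$. In characteristic $2$ condition (b) always holds, and in characteristic $0$ it holds for the cells of a regular CW complex. We therefore get:

\begin{corollary}
Let $k$ be an infinite field.
\begin{enumerate}
\item General linear forms define a Lefschetz operation for every Gorenstein* poset of rank $n$ if and only if $n\leq6$ or $\chr k=2$.
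\item In every characteristic they do so for all complete fans, and more generally for all Gorenstein* posets whose cells are convex polytopes.
\item In characteristic $0$ they do so for the face poset of every regular CW complex that is Gorenstein* over $\QQ$.
\end{enumerate}
\end{corollary}

Karu's conjecture is the case of fans over $\CC$ in (2). We do not know whether the conclusion holds for all regular CW spheres in odd characteristic.

The proof of Theorem~\ref{thm-main} comes down to the non-degeneracy of certain symmetric forms attached to the cells. In \cite[Conjecture 3.13]{K2} it is proposed to obtain this from linear algebra alone. In effect one would need that quadratic forms with sum zero and no common radical have a non-degenerate linear combination, and this fails for $xy$, $xz$, $-xy-xz$. We show instead that the forms are anisotropic when the $a_\sigma$ are indeterminates. There are two main steps, both independent of the characteristic. A shelling of a cell gives a monomial order in which the leading terms of its form cannot cancel. Then a differentiation shows that anisotropy in one rank implies non-degeneracy three or more ranks higher.

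Anisotropy was introduced into this subject by Papadakis and Petrotou \cite{PP}, who proved it for simplicial spheres in characteristic $2$. The passage from characteristic $2$ to $0$ that we use for (b) follows Karu and Xiao \cite{KX}. Oba \cite{O} proved a multigraded version for balanced spheres, and Fan \cite{F} treated strongly edge decomposable spheres. Those results concern the usual Lefschetz property rather than the iterated quotients of Definition~\ref{def-LO}. The example in Theorem~\ref{thm-example} places a van Kampen complex inside a rational homology $6$-sphere. Adiprasito and Hakavuori \cite[Appendix B]{AH} did this for the $3$-skeleton of the $8$-simplex. We need a fourfold join of three points, lying in prescribed ranks of a poset, and obtain it from a linear quotient of $S^6$. That this join carries a stress is familiar from the balanced rigidity theory of Kalai, Nevo and Novik \cite{KNN}.

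\section{Modules on Posets}

In this section $k$ is any field, $P$ is Gorenstein* of rank $n$, and the linear forms $L_i$ are arbitrary. We reduce Definition~\ref{def-LO} to conditions on the boundaries of cells. For a set $J$ write $L_J=\prod_{i\in J}L_i$.

\subsection{Unwinding the Definition}

Let $M$ be a module graded by the coordinates $l,\ldots,n$, on which $x_i$ and $L_i$ act for $i\geq l$. For $l\leq r\leq n$ and $\varepsilon\in\{0,1\}$, let $M^\varepsilon_r$ be the part of $M/(x_l,\ldots,x_r)M$ that has degree $\varepsilon$ in each of the coordinates $l,\ldots,r$. It is graded by the remaining coordinates. Put
\[ \lambda_r=L_l\cdots L_r: M^0_r\to M^1_r.\]

\begin{lemma}\label{lem-unwind}
Let $M$ be as in Definition~\ref{def-LO}, with $l\leq n$. The $L_i$ define a Lefschetz operation on $M$ if and only if $\lambda_n$ is bijective and the following holds for $l\leq r<n$: the map $\lambda_r$ is injective, its cokernel is annihilated by $x_{r+1}$, and $L_{r+2},\ldots,L_n$ define a Lefschetz operation on this cokernel.
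\end{lemma}

{\bf Proof.} We use induction on $n-l$, the case $l=n$ being the definition. For $l<n$ both conditions require that $L_l:M^0\to M^1$ be injective with $x_{l+1}Q=0$, so assume this. Consider degrees in coordinate $l+1$. On $M^0$ and on $M^1$, multiplication by $x_{l+1}$ is bijective from degree $j$ to degree $j+1$ for $j\geq1$. The same is then true on $Q$, so $Q$ lies in degree $0$. Hence the degree $1$ part of $C$ is all of $M^1_{l+1}$. Its degree $0$ part is the isomorphic image of $M^0_{l+1}$ under $L_l$. This identifies, for $r>l$, the map $\lambda_r$ of $C\otimes k[x_{l+1}]$ with the map $\lambda_r$ of $M$. Now apply the induction hypothesis to $C\otimes k[x_{l+1}]$. \qed

\subsection{The Module of a Word}

A $cd$-word of degree at most $n$ is {\em closed} if it is empty or ends in $d$. Throughout, $u$ denotes a closed word and $m=\deg u+1$. Every non-empty closed word can be written uniquely as
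\[ u'=u\,c^{r-m}d,\qquad m\leq r<n,\qquad \deg u'=r+1.\]

For an order ideal $\Gamma\subset P$ we define modules $M_u(\Gamma)$, graded by the coordinates $m,\ldots,n$. For the empty word take $R(\Gamma)$. Let $M_{u'}(\Gamma)$ be the part of degree $0$ in coordinate $r+1$ of the cokernel of
\[ \lambda_r: M_u(\Gamma)^0_r\to M_u(\Gamma)^1_r.\]
Explicitly, remove from $\{1,\ldots,m-1\}$ the second position of each letter $d$ of $u$, and call the remaining set $S$. Divide $R(\Gamma)$ by the $x_i$ for $i\in S$ and by the $L_J$ for the maximal intervals $J$ of $S$. Then $M_u(\Gamma)$ is the part of this quotient whose degree agrees with $e_S$ in the first $m-1$ coordinates.

Let $E(\Gamma)$ be the degree zero part of $M_u(\Gamma)$, and $T_r(\Gamma)$ the degree zero part of $M_u(\Gamma)^1_r$. We omit $u$ from this notation and mark the objects attached to $u'$ by a prime. Thus
\[ E'(\Gamma)=T_r(\Gamma)/\lambda_rE(\Gamma).\]
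Setting variables equal to zero gives surjective restriction maps from these spaces to those of a smaller order ideal. For $\sigma\in\hat P$ with $|\sigma|=r+1>m$, write
\[ E_\sigma=E(\partial\sigma),\qquad T_\sigma=T_r(\partial\sigma),\qquad \lambda_\sigma=\lambda_r:E_\sigma\to T_\sigma.\]
For $|\sigma|=m$ put $T_\sigma=E_\sigma=E(\partial\sigma)$ and $\lambda_\sigma=\mathrm{id}$. The restriction of $f$ to $\partial\sigma$ is denoted by $f|_\sigma$.

The relations defining $M_u(\Gamma)$ involve only variables of rank less than $m$. Sorting by monomials in the other variables gives
\begin{equation}\label{eq-sum}
M_u(\Gamma)=E(\Gamma)\oplus\bigoplus_{\mu}E_{\sigma(\mu)}\,\mu .
\end{equation}
Here $\mu\neq1$ runs over the non-zero monomials of $R(\Gamma)$ in variables of rank at least $m$, and $\sigma(\mu)$ is the least cell in $\mu$. The variables act through the restriction maps. Modules of this shape are studied in \cite{MY}. The same sorting, by monomials in variables of rank at least $r+1$, shows:
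\begin{itemize}
\item[($*$)] In each degree $j\geq1$ in coordinate $r+1$, the map $\lambda_r$ of $M_u(\Gamma)$ is a direct sum of copies of the maps $\lambda_\rho$, for $\rho\in\Gamma$ of rank $r+1$, and each of them occurs. Multiplication by $x_{r+1}$ identifies the map in degree $j$ with the map in degree $j+1$.
\end{itemize}

\subsection{The Local Criterion}

Call $u$ {\em good} if $\lambda_\sigma$ is bijective for all $\sigma\in\hat P$ with $|\sigma|>m$. Call $u$ {\em admissible} if all its proper closed prefixes are good.

\begin{lemma}\label{lem-free}
Let $u$ be admissible and let $\Gamma\subset P$ be a Cohen--Macaulay order ideal of rank $N\geq m-1$.
\begin{enumerate}
\item $M_u(\Gamma)$ is a finitely generated free $A_{m,N}$-module.
\item If $u$ is good and $m\leq r<N$, then $\lambda_r$ is injective on $M_u(\Gamma)^0_r$. Its cokernel is annihilated by $x_{r+1}$ and equals $M_{u'}(\Gamma)$.
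\item For $|\sigma|\geq m$, both $\dim E_\sigma$ and $\dim T_\sigma$ equal the coefficient of $uc^{|\sigma|-m}$ in $\Psi_{\partial\sigma}$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Statement (1) holds for the empty word. Suppose that it holds for a good word $u$, and put $M=M_u(\Gamma)$. Then $M^0_r$ and $M^1_r$ are free over $A_{r+1,N}$. By ($*$), $\lambda_r$ is bijective in positive degrees in coordinate $r+1$. As $x_{r+1}$ is a non-zero-divisor on $M^0_r$, statement (2) follows. So $M_{u'}(\Gamma)$ has a free resolution of length one over $A_{r+1,N}$. Its depth is at least $N-r-1$, and it is free over $A_{r+2,N}$. This proves (1) and (2) by induction.

For (3), let $\Gamma=\partial\sigma$, and let $u\Phi_u$ be the sum of the terms of $\Psi_\Gamma$ that begin with $u$. We claim that $M/(x_m,\ldots,x_N)M$ has Hilbert polynomial $\Phi_u$, read in $t_m,\ldots,t_N$. This is true for the empty word; assume it for $u$. Regard $\Phi_u$ as a polynomial in $t_m,\ldots,t_r$ and subtract its constant term from its coefficient of $t_m\cdots t_r$. By (2), the result divided by $\prod_{i=r+1}^N(1-t_i)$ is the Hilbert series of $M_{u'}(\Gamma)$. A word with a letter $d$ inside the positions $m,\ldots,r$ contributes to neither coefficient. A word beginning with $c^{r-m+1}$ contributes equally to both. The other words begin with $c^{r-m}d$, and they contribute $(1-t_{r+1})\Phi_{u'}$ to the difference. This proves the claim for $u'$. Finally, $\dim E_\sigma$ and $\dim T_\sigma$ are the coefficients of $1$ and of $t_m\cdots t_N$ in $\Phi_u$, and only the power of $c$ contributes to these. \qed

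\begin{lemma}\label{lem-crit}
The following are equivalent.
\begin{enumerate}
\item $L_1,\ldots,L_n$ define a Lefschetz operation on $R(P)$.
\item Every closed word is good.
\item For every $\sigma\in\hat P$ of rank $r+1\geq2$, and every $S\subset\{1,\ldots,r\}$ that contains $1$ and $r$ and omits no two consecutive numbers,
\[ H^S(\partial\sigma)=\sum_J L_J\,H^{S\setminus J}(\partial\sigma),\]
where $J$ runs over the maximal intervals of $S$.
\end{enumerate}
\end{lemma}

{\bf Proof.} The sets $S$ correspond to the closed words $u$ of degree less than $r$, the last interval of $S$ being $\{m,\ldots,r\}$. By the explicit description of $M_u$, condition (3) says that $\lambda_\sigma$ is surjective for all $u$ and $\sigma$. It is therefore equivalent to (2), by Lemma~\ref{lem-free}(3) and induction on $\deg u$.

If (2) holds, then Lemmas~\ref{lem-unwind} and \ref{lem-free} show, by descending induction on $\deg u$, that $L_m,\ldots,L_n$ define a Lefschetz operation on $M_u(P)$. The empty word gives (1).

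Conversely, suppose that they define a Lefschetz operation on $M_u(P)$, where $m\leq n$. By Lemma~\ref{lem-unwind}, $\lambda_{\hat1}=\lambda_n$ is bijective, and for $r<n$ the cokernel of $\lambda_r$ is annihilated by $x_{r+1}$. By ($*$), all $\lambda_\rho$ with $|\rho|=r+1$ are then surjective and the cokernel equals $M_{u'}(P)$. The later $L_i$ define a Lefschetz operation on it, again by Lemma~\ref{lem-unwind}. Thus (1) implies (3) by induction. \qed

\section{Anisotropy of the Pairings}

Being Gorenstein* or weakly shellable depends only on the characteristic of the field. In this section the $a_\sigma$ are independent variables over the prime field $k_0$ of $k$, and we work over $F=k_0(a_\sigma)$. Let $F_i$ be the subfield generated by the $a_\sigma$ with $|\sigma|\leq i$. The spaces $E(\Gamma)$ of the word $u$ and their restriction maps are defined over $F_{m-1}$.

Each interval of length two in $\hat P$ has two middle elements. Orient the homology spheres $\partial\sigma$, and let $[\sigma:\pi]=\pm1$ be the resulting incidence number when $\sigma$ covers $\pi$. Put $[\sigma:\pi]=0$ otherwise. Then in $F$ we have
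\begin{equation}\label{eq-or}
\sum_\rho[\tau:\rho][\rho:\pi]=0.
\end{equation}

\subsection{The Pairings}

For each admissible word $u$ we construct symmetric bilinear forms $b_\sigma$ on $E_\sigma$, for $|\sigma|\geq m$, with $b_\sigma$ defined over $F_{|\sigma|-1}$. They are an explicit version of the pairings on stalks in \cite{K2}. For $|\sigma|>m$ and $f,g\in E_\sigma$ they will satisfy
\begin{align}
0&=\sum_\pi[\sigma:\pi]\,b_\pi(f,g),\label{eq-zero}\\
b_\sigma(f,g)&=\sum_\pi[\sigma:\pi]\,a_\pi\, b_\pi(f,g).\label{eq-rec}
\end{align}
Inside a form we do not write the restriction maps.

It is enough to give the forms in rank $m$ and to check (\ref{eq-zero}) for $|\sigma|=m+1$. Then (\ref{eq-rec}) defines the other forms, and (\ref{eq-or}) gives (\ref{eq-zero}) in higher ranks. Iterating (\ref{eq-rec}), we get for $|\sigma|>m$
\begin{equation}\label{eq-iter}
b_\sigma=\sum_{\pi<\sigma,\ |\pi|=m}a_\pi\,p_{\pi\sigma}\,b_\pi .
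\end{equation}
Here $p_{\pi\sigma}$ is a polynomial in variables of rank greater than $m$. It is non-zero, having one monomial for each maximal chain from $\pi$ to $\sigma$.

For the empty word all $E_\sigma$ equal $F$, and we put $b_\pi(f,g)=[\pi:\hat0]fg$ for $|\pi|=1$. To pass from $u$ to $u'$ we need a lemma.

\begin{lemma}\label{lem-pair}
Let $u$ be admissible, with forms as above. There are bilinear maps $\langle\cdot,\cdot\rangle_\sigma:E_\sigma\times T_\sigma\to F$ such that
\[ \langle f,\lambda_\sigma g\rangle_\sigma=b_\sigma(f,g),\qquad \langle f,zy_\pi\rangle_\sigma=[\sigma:\pi]\langle f,z\rangle_\pi\]
for $f,g\in E_\sigma$ and $z\in T_\pi$, where $\sigma$ covers $\pi$. In particular, $u$ is good if $b_\sigma$ is non-degenerate whenever $|\sigma|>m$.
\end{lemma}

{\bf Proof.} For $|\sigma|=m$ take $b_\sigma$. Let $|\sigma|=r+1>m$. By (\ref{eq-sum}), $T_\sigma$ is the direct sum of the spaces $E_{\pi_m}y_{\pi_m}\cdots y_{\pi_r}$, over the chains $\pi_m<\cdots<\pi_{r+1}=\sigma$ with $|\pi_i|=i$, modulo multiples of $x_m,\ldots,x_r$. Define
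\[ \langle f,\,v\,y_{\pi_m}\cdots y_{\pi_r}\rangle_\sigma=b_{\pi_m}(f,v)\prod_{i=m}^r[\pi_{i+1}:\pi_i].\]
This vanishes on multiples of $x_m$ by (\ref{eq-zero}), and on multiples of the other $x_i$ by (\ref{eq-or}). The first formula follows from (\ref{eq-rec}) and the second is clear. If $b_\sigma$ is non-degenerate, then $\lambda_\sigma$ is injective, hence bijective by Lemma~\ref{lem-free}(3). \qed

\medskip

Now let $u'=uc^{r-m}d$ be admissible, so that $u$ is admissible and good. In this situation the letters $\pi,\rho,\tau$ will denote elements of $\hat P$ of ranks $r$, $r+1$, $r+2$, respectively. Let $|\sigma|\geq r+2$ and $z\in T_r(\partial\sigma)$. For $\rho<\sigma$ put
\[ z_\rho=\lambda_\rho^{-1}(z|_\rho)\in E_\rho.\]
If $z=\lambda_rf$ with $f\in E_\sigma$, then $z_\rho=f|_\rho$. Since the maps $\lambda_\pi$ are bijective, every $z$ can be written as $z=\sum_{\pi<\sigma}\lambda_\pi(v_\pi)y_\pi$ with $v_\pi\in E_\pi$. Lemma~\ref{lem-pair} then gives
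\begin{equation}\label{eq-key}
b_\rho(f,z_\rho)=\sum_\pi[\rho:\pi]\,b_\pi(f,v_\pi),\qquad f\in E_\rho.
\end{equation}
For $z,w\in T_r(\partial\tau)$ define
\begin{equation}\label{eq-new}
b'_\tau(w,z)=\sum_\rho[\tau:\rho]\,b_\rho(w_\rho,z_\rho).
\end{equation}
By (\ref{eq-key}) and (\ref{eq-or}) this vanishes for $w\in\lambda_rE_\tau$. So it is a symmetric form on $E'_\tau=T_r(\partial\tau)/\lambda_rE_\tau$, defined over $F_r$. By (\ref{eq-or}), the forms $b'_\tau$ satisfy (\ref{eq-zero}) for $|\sigma|=r+3$. This completes the construction.

A family of elements $f_\rho\in E_\rho$, indexed by the cells of rank $r+1$ of an order ideal, is {\em compatible} if for every $\pi$ the restriction $f_\rho|_\pi$ is the same for all $\rho>\pi$.

\begin{lemma}\label{lem-glue}
Let $u'$ be admissible.
\begin{enumerate}
\item If $\Gamma$ is a Cohen--Macaulay order ideal of rank at least $r+1$, then every compatible family on $\Gamma$ consists of the restrictions of an element of $E(\Gamma)$.
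\item If $|\sigma|\geq r+2$, $z\in T_r(\partial\sigma)$ and the family $(z_\rho)$ is compatible, then $z$ represents zero in $E'_\sigma$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Let $f_\pi$ be the common restriction to $\pi$. In $M_u(\Gamma)$ we have
\[ x_r\sum_\rho f_\rho y_\rho=x_{r+1}\sum_\pi f_\pi y_\pi.\]
This module is free by Lemma~\ref{lem-free}, so $\sum f_\rho y_\rho=x_{r+1}f$ for some $f$ of degree zero. By (\ref{eq-sum}), $f|_\rho=f_\rho$. This proves (1).

For (2), choose $f\in E_\sigma$ with $f|_\rho=z_\rho$. Then $z-\lambda_rf$ restricts to zero on every $\rho$, so it is annihilated by $x_{r+1}$ in the free module $M_u(\partial\sigma)^1_r$. Hence $z=\lambda_rf$. \qed

\subsection{Anisotropy}

A form $b$ is {\em anisotropic} if $b(v,v)\neq0$ for $v\neq0$. We use the following standard argument. Let $F=K(s_1,\ldots,s_N)$ with independent variables $s_i$, and fix a monomial order. Let $b$ be anisotropic and defined over $K$. If $v$ is a non-zero polynomial vector with leading monomial $\mu$, then $b(v,v)$ has leading monomial $\mu^2$. Monomials $s_i\mu^2$ and $s_j\nu^2$ are different for $i\neq j$. After clearing denominators we conclude that, for anisotropic forms $b_i$ defined over $K$,
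\begin{equation}\label{eq-lead}
\sum_i\pm s_i\,b_i(v_i,v_i)=0\quad\Longrightarrow\quad v_i=0\text{ for all }i.
\end{equation}

\begin{lemma}\label{lem-aniso}
Let $\sigma\in\hat P$. Assume that every element of $[\hat0,\sigma]$ of rank at least $5$ satisfies (a) or (b) of Theorem~\ref{thm-main}. Then $b_\sigma$ is anisotropic for every admissible word of degree less than $|\sigma|$.
\end{lemma}

{\bf Proof.} We use induction on $|\sigma|$, the case $|\sigma|=1$ being clear. Suppose first that $|\sigma|=r+1>m$ and $b_\sigma(f,f)=0$. By (\ref{eq-rec}) and (\ref{eq-lead}), $f$ restricts to zero on all cells of rank $r$. Then $x_rf=0$ in the free module $M_u(\partial\sigma)$, so $f=0$.

It remains to treat the forms $b'_\tau$ of (\ref{eq-new}), knowing that $b_\pi$ is anisotropic for all $\pi<\tau$. Let $z\in T_r(\partial\tau)$ satisfy
\begin{equation}\label{eq-iso}
0=b'_\tau(z,z)=\sum_{\pi<\rho<\tau}\pm a_\pi\,b_\pi(z_\rho,z_\rho).
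\end{equation}
We must show that $z$ represents zero.

\smallskip
{\em Case 1: $\partial\tau$ is weakly shellable, or $|\tau|\leq4$.} Given an ordering $\rho_1,\ldots,\rho_q$ of the maximal cells of $\partial\tau$, let $\Pi_j$ be the set of those $\pi<\rho_j$ that also lie below an earlier $\rho_i$. Each $\pi<\tau$ lies below exactly two maximal cells. So the sets $\Pi_j$ are disjoint, and any $\pi<\rho_j$ outside $\Pi_j$ belongs to some $\Pi_i$ with $i>j$. Put
\[ Z_j=\{f\in E_{\rho_j}: f|_\pi=0\text{ for all }\pi\in\Pi_j\}.\]

We claim that, for a suitable ordering, every $f\in Z_j$ extends to an element of $E_\tau$ that vanishes on $\rho_1,\ldots,\rho_{j-1}$. For a weak shelling, the family $(0,\ldots,0,f)$ is compatible on the Cohen--Macaulay ideal $\Gamma$ generated by $\rho_1,\ldots,\rho_j$. The claim follows from Lemma~\ref{lem-glue}(1) and the surjectivity of $E_\tau\to E(\Gamma)$. If $|\tau|\leq4$, then $\deg u'\leq3$, so $u$ is empty and all spaces $E$ equal $F$. As $\partial\tau$ is strongly connected, we can choose the ordering with $\Pi_j\neq\emptyset$ for $j>1$. Then $Z_j=0$ for $j>1$, and the claim is clear.

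Choose complements $U_j$ to $Z_j$ in $E_{\rho_j}$, defined over $F_{r-1}$. Using the claim for $j=1,\ldots,q$ in turn, change $z$ by an element of $\lambda_rE_\tau$ so that $z_{\rho_j}\in U_j$ for all $j$. After scaling $z$, the $z_{\rho_j}$ are polynomial vectors in the variables of rank at least $r$, with coefficients defined over $F_{r-1}$. Take a lexicographic order in which $a_\pi>a_{\pi'}$ whenever $\pi\in\Pi_j$, $\pi'\in\Pi_i$ and $j<i$.

Suppose that $z_{\rho_j}\neq0$, with leading monomial $\mu$. In the sum
\[ b_{\rho_j}(z_{\rho_j},z_{\rho_j})=\sum_{\pi<\rho_j}\pm a_\pi\,b_\pi(z_{\rho_j},z_{\rho_j})\]
the non-zero terms have distinct leading monomials $a_\pi\mu_\pi^2$, where $\mu_\pi\leq\mu$ is the leading monomial of $z_{\rho_j}|_\pi$. The coefficient of $\mu$ in $z_{\rho_j}$ is a non-zero vector of $U_j$, so $\mu_\pi=\mu$ for some $\pi\in\Pi_j$. This term dominates all terms indexed by cells outside $\Pi_j$. Thus the sum is non-zero, and its leading monomial is a square times $a_\pi$ for some $\pi\in\Pi_j$.

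Since the $\Pi_j$ are disjoint, these monomials are different for different $j$, and the largest of them cannot cancel in (\ref{eq-iso}). Hence all $z_{\rho_j}$ vanish, and Lemma~\ref{lem-glue}(2) applies.

\smallskip
{\em Case 2: $\chr k=2$.} Let $\rho(\pi)$ and $\tilde\rho(\pi)$ be the two cells between $\pi$ and $\tau$. Now $v\mapsto b_\pi(v,v)$ is additive, so (\ref{eq-iso}) reads
\[ \sum_\pi a_\pi\, b_\pi\big(z_{\rho(\pi)}-z_{\tilde\rho(\pi)},\,z_{\rho(\pi)}-z_{\tilde\rho(\pi)}\big)=0.\]
By (\ref{eq-lead}) the family $(z_\rho)$ is compatible, and Lemma~\ref{lem-glue}(2) applies.

\smallskip
{\em Case 3: $\chr k=0$ and $\partial\tau$ is Gorenstein* over $\FF_2$.} This case does not occur in characteristic $2$, so we may use all results of this section in that characteristic. They show that for the poset $\partial\tau$ over $\FF_2(a)$ every closed word is good and $b'_\tau$ is anisotropic.

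Let $\cO$ be the localization of the polynomial ring $\ZZ[a]$ at the prime ideal $(2)$. It is a discrete valuation ring with fraction field $F$ and residue field $\FF_2(a)$. Consider $E'_\tau$, together with the spaces $E_\eta$ and $T_\eta$, $\eta\leq\tau$, of all proper closed prefixes of $u'$. Their generators and relations define finitely generated $\cO$-modules, compatibly with passage to either field. By Lemma~\ref{lem-free}(3) the dimensions over the two fields agree, so these modules are free. The maps $\lambda_\eta$ are invertible modulo $2$, hence over $\cO$. Therefore (\ref{eq-rec}) and (\ref{eq-new}) give forms with values in $\cO$ that reduce to the forms in characteristic $2$. A non-zero isotropic vector of $b'_\tau$ could be scaled to lie in the $\cO$-module and be non-zero modulo $2$. Its reduction would be isotropic, a contradiction. \qed

\subsection{Non-degeneracy}

The next lemma requires nothing of the cells of rank greater than $r$. It is the source of the bound $n-2$ in Theorem~\ref{thm-main}. It rests on the classical observation that the radical of the general member of a family of quadratic forms is isotropic for the derivatives of the family.

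\begin{lemma}\label{lem-nondeg}
Let $u'=uc^{r-m}d$ be admissible and let $\sigma\in\hat P$, $|\sigma|\geq r+3$. If $b_\pi$ is anisotropic for all $\pi<\sigma$ of rank $r$, then $b'_\sigma$ is non-degenerate.
\end{lemma}

{\bf Proof.} All cells in this proof lie below $\sigma$. By (\ref{eq-iter}) for $u'$, and by (\ref{eq-new}),
\[ b'_\sigma(z,w)=\sum_\rho\alpha_\rho\,b_\rho(z_\rho,w_\rho),\qquad \alpha_\rho=\sum_\tau\gamma_\tau[\tau:\rho],\qquad \gamma_\tau=a_\tau p_{\tau\sigma}.\]
Let $z=\sum\lambda_\pi(v_\pi)y_\pi$ represent an element of the radical. Pair it with $w=\lambda_\pi(v)y_\pi$ for arbitrary $v\in E_\pi$, and use (\ref{eq-key}) for $w$. Since $b_\pi$ is non-degenerate, we obtain
\begin{equation}\label{eq-first}
\sum_\rho\alpha_\rho[\rho:\pi]\,z_\rho|_\pi=0\qquad\text{for every }\pi.
\end{equation}

Fix a cell $\pi_0$ of rank $r$ and let $D=\partial/\partial a_{\pi_0}$. The spaces $E_\rho$ and $E_\pi$, the restriction maps and the forms $b_\pi$ are defined over $F_{r-1}$. So $D$ acts on vectors coefficientwise, commutes with restriction, and satisfies the Leibniz rule for $b_\pi$. Also $D\alpha_\rho=0$. Take $f\in E_\rho$ defined over $F_{r-1}$ and differentiate (\ref{eq-key}), using (\ref{eq-rec}):
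\[ [\rho:\pi_0]\,b_{\pi_0}(f,z_\rho)+b_\rho(f,Dz_\rho)=\sum_\pi[\rho:\pi]\,b_\pi(f,Dv_\pi).\]
By linearity this holds for all $f\in E_\rho$. Put $f=z_\rho$ and rewrite $b_\rho(Dz_\rho,z_\rho)$ by (\ref{eq-key}). This gives
\[ [\rho:\pi_0]\,b_{\pi_0}(z_\rho,z_\rho)=\sum_\pi[\rho:\pi]\big(b_\pi(z_\rho,Dv_\pi)-b_\pi(Dz_\rho,v_\pi)\big).\]
Multiply by $\alpha_\rho$ and sum over $\rho$. The right hand side vanishes by (\ref{eq-first}) and its derivative.

For $\rho>\pi_0$ write $s_\rho=\alpha_\rho[\rho:\pi_0]$ and $f_\rho=z_\rho|_{\pi_0}$. By (\ref{eq-or}), (\ref{eq-first}) and the last computation,
\[ \sum_\rho s_\rho=0,\qquad \sum_\rho s_\rho f_\rho=0,\qquad \sum_\rho s_\rho\,b_{\pi_0}(f_\rho,f_\rho)=0.\]
For a fixed $\rho_0>\pi_0$ it follows that
\begin{equation}\label{eq-second}
\sum_{\rho\neq\rho_0}s_\rho\,b_{\pi_0}(f_\rho-f_{\rho_0},f_\rho-f_{\rho_0})=0.
\end{equation}

Consider the graph whose vertices are the cells $\rho$ and whose edges are the cells $\tau$ in the open interval $(\pi_0,\sigma)$. It is connected, because the interval is a homology sphere of positive dimension. By (\ref{eq-or}), the matrix expressing the $s_\rho$ in terms of the $\gamma_\tau$ is an oriented incidence matrix of this graph. Hence the $s_\rho$ with $\rho\neq\rho_0$ are linearly independent linear forms in the $\gamma_\tau$. The polynomials $p_{\tau\sigma}$ are non-zero and involve only variables of rank greater than $r+2$, so we may replace the variables $a_\tau$ by the $\gamma_\tau$. After a further linear change, the $s_\rho$ with $\rho\neq\rho_0$ belong to a set of independent variables generating $F$ over $F_{r-1}$.

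Now (\ref{eq-lead}) applies to (\ref{eq-second}) and gives $f_\rho=f_{\rho_0}$ for all $\rho>\pi_0$. Since $\pi_0$ was arbitrary, the family $(z_\rho)$ is compatible, and $z$ represents zero by Lemma~\ref{lem-glue}(2). \qed

\medskip

We can now prove Theorem~\ref{thm-main}. We first show by induction on the degree that every closed word is good over $F$. For the empty word, $E_\sigma=F$ and $b_\sigma(1,1)\neq0$ by (\ref{eq-iter}), so Lemma~\ref{lem-pair} applies. A word $u'=uc^{r-m}d$ is admissible by induction, and by Lemma~\ref{lem-pair} we need $b'_\sigma$ to be non-degenerate for $r+3\leq|\sigma|\leq n+1$. If there is such a $\sigma$, then $r\leq n-2$. The forms $b_\pi$ in rank $r$ are then anisotropic by Lemma~\ref{lem-aniso}, and Lemma~\ref{lem-nondeg} gives what we need.

Thus condition (3) of Lemma~\ref{lem-crit} holds over $F$. It asserts the surjectivity of finitely many matrices with entries in $k_0[a_\sigma]$. It therefore holds on a non-empty Zariski open set of points with coordinates in the infinite field $k$. By Lemma~\ref{lem-crit} over $k$, the corresponding linear forms define a Lefschetz operation. \qed

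\section{A Quotient of the Six-Sphere}

In this section $\chr k\neq2$. We construct the posets of Theorem~\ref{thm-example}, starting with $n=7$.

\subsection{The Poset}

Let $B=[-1,1]^3$ be the cube, $O\subset\RR^3$ the regular octahedron centered at the origin, and $W=[-1,1]\times O$. The free sum of $B$ and $W$ is a polytope in $\RR^3\times\RR\times\RR^3$ whose boundary is the join $\partial B*\partial W\cong S^6$. Divide this sphere into closed cells of three types. Here $\alpha$ and $\beta$ denote proper faces of $B$ and $O$, and $\beta$ is non-empty.
\begin{itemize}
\item[I.] The non-empty faces $\alpha$.
\item[II.] The joins $\alpha*(\{\varepsilon\}\times\beta)$, where $\varepsilon=\pm1$ and $\alpha$ may be empty.
\item[III.] The joins $\partial B*\Phi$, where $\Phi=[-1,1]\times\beta$ or $\Phi=\{\varepsilon\}\times O$.
\end{itemize}
A cell of type III is a ball of dimension $\dim\Phi+3$, and its boundary $\partial B*\partial\Phi$ is a union of cells. The interiors of the cells partition the sphere. So this is a regular CW decomposition of $S^6$. Let $\tilde P$ be its face poset, with $\hat0$.

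The maps
\[ g(x,t,y)=(-x,-t,y),\qquad h(x,t,y)=(x,-t,-y)\]
generate a group $G$ of order $4$ that permutes the cells. Both have determinant $1$, so $G$ preserves the orientation. Let $P_7=\tilde P/G$ be the poset of orbits, in which one orbit lies below another if this holds for some representatives. It has rank $7$.

\begin{lemma}\label{lem-lift}
Every chain of $P_7$ lifts to a chain of $\tilde P$, and the lift is unique up to the action of $G$.
\end{lemma}

{\bf Proof.} A chain can be lifted from the top down. For uniqueness, note that no non-empty proper face of $B$ or $O$ is comparable with two opposite faces, and that a cell of type II determines $\varepsilon$. It follows that at most one cell in the orbit of $\sigma$ is comparable with $\tau$, provided that $\tau$ has type II or that $\sigma$ and $\tau$ have the same type.

Take two lifts of a chain. If they contain a cell of type II, move one lift so that they share such a cell. Then they coincide. The same works if all their cells have one type. Otherwise they consist of cells of types I and III. A cell of type I has stabilizer $\langle h\rangle$, and a cell of type III has stabilizer $\langle g\rangle$ or $\langle gh\rangle$. So $G$ is transitive on the product of an orbit of type I and an orbit of type III. We can move one lift so that the two share a cell of each type, and again they coincide. \qed

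\begin{lemma}
The poset $P_7$ is Gorenstein* over $k$.
\end{lemma}

{\bf Proof.} Let $\tilde\Delta$ and $\Delta$ be the order complexes of $\tilde P$ and $P_7$ without $\hat0$, with the vertices of each simplex ordered by rank. Then $\tilde\Delta$ is a triangulated sphere whose fundamental cycle is fixed by $G$. Let $\xi$ be a face of $\Delta$, possibly empty, let $\tilde\xi$ be a lift, and let $G_0$ be its stabilizer. By Lemma~\ref{lem-lift}, the augmented chain complex of the link of $\xi$ is the complex of $G_0$-coinvariants of that of the link of $\tilde\xi$. As $|G_0|$ is invertible in $k$, taking coinvariants commutes with homology. The link of $\tilde\xi$ is a homology sphere. Its fundamental cycle is obtained from the terms containing $\tilde\xi$ in the fundamental cycle of $\tilde\Delta$, so it is fixed by $G_0$. The two links therefore have the same homology. \qed

\subsection{Failure of the Lefschetz Property}

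Consider the following subsets of $P_7$, of ranks $1,3,5,7$.
\begin{itemize}
\item $X_1$: the four orbits of vertices of $B$.
\item $X_3$: the three orbits of squares of $B$.
\item $X_5$: the three orbits of cells $\partial B*([-1,1]\times\beta)$ with $\beta$ a vertex.
\item $X_7$: the four orbits of cells $\partial B*([-1,1]\times\beta)$ with $\beta$ a triangle.
\end{itemize}
Each facet of the cube, and each facet of the octahedron, contains one vertex from every antipodal pair. Each cell of type III contains $\partial B$. Hence any choice of one element from each $X_i$ is a chain.

For $n\geq7$ let $P$ be obtained from $P_7$ by inserting $n-7$ new ranks just above $\hat0$. Each new rank has two cells, comparable with all cells of the other ranks. This suspends the order complex $n-7$ times, so $P$ is Gorenstein*. The cells of $P_7$ of rank at most $4$ have type I or II, and the intervals below them are face lattices of polytopes. Suspension preserves the Cohen--Macaulay property. So $\partial\sigma$ is weakly shellable for every $\sigma\in P$ with $1\leq|\sigma|\leq n-3$.

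Put
\[ S=\{1,\ldots,n-6\}\cup\{n-4\}\cup\{n-2\}\cup\{n\}.\]
For $i\leq n-7$ let $Y_i$ be the set of the two cells of rank $i$, and for the other four elements of $S$ let $Y_i=X_{i-n+7}$. Let $L_1,\ldots,L_n$ be arbitrary. For $i\in S$ choose a non-zero function $\phi_i$ on the cells of rank $i$, supported on $Y_i$, such that
\[ \sum_\sigma\phi_i(\sigma)=0,\qquad\text{and}\qquad \sum_\sigma a_\sigma\phi_i(\sigma)=0\quad\text{if } i\geq n-6.\]
This is possible because $|Y_i|\geq3$ for $i\geq n-6$. Define a linear function on the degree $e_S$ part of $R(P)$ by its values on chains:
\[ \phi\Big(\prod_{i\in S}y_{\sigma_i}\Big)=\prod_{i\in S}\phi_i(\sigma_i).\]
Every element of $\prod_{i\in S}Y_i$ is a chain. Therefore $\phi$ is non-zero, and it vanishes on the multiples of all $x_i$ and of $L_{n-6}$, $L_{n-4}$, $L_{n-2}$, $L_n$. Each maximal interval $J$ of $S$ contains one of these four indices. So $\phi$ descends to a non-zero function on $H^S(P)$ that vanishes on $\sum_JL_JH^{S\setminus J}(P)$. Condition (3) of Lemma~\ref{lem-crit} fails for $\sigma=\hat1$, and Theorem~\ref{thm-example} follows. \qed

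\end{document}
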